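\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mgn}{\Mbar_{g,n}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\jj}{\mathbf{j}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the ranks of the combinatorial kappa ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eftekhary and Setayesh found the rank of the combinatorial kappa ring of $\Mgn$ in
codimension one, and its growth with $n$ in every fixed codimension $e$. We give
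short proofs of both theorems, in which no determinant is evaluated. The second is
sharpened: the rank is
$$\frac{\binom{n+e}{e}\binom{g+e}{e}}{(e+1)!}+O(n^{e-1}).$$
We also show that their lower bound in arbitrary degree needs a correction, and we
prove a corrected form.
\end{abstract}
\maketitle

\section{Introduction}

Fix $g\geq 0$ and $n\geq 1$ with $2g+n>2$. Write $\psi_i$ for the first Chern class
of the cotangent line at the $i$-th marking of a stable curve, and
$\pi:\Mbar_{g,n+1}\to\Mgn$ for the forgetful map. The classes
$$\kappa_a=\pi_*(\psi_{n+1}^{a+1})\in A^a(\Mgn),\qquad a\geq 1,$$
generate a graded $\Q$-algebra $\kappa^*(\Mgn)$. Its restriction to curves of compact
type was determined by Pandharipande \cite{P}. There the degree $d$ part has rank
$|\PP(d,2g-2+n-d)|$, where $\PP(d,r)$ consists of the partitions of $d$ with no more
than $r$ parts.

To study the whole of $\Mgn$, Eftekhary and Setayesh \cite{ES1} divided
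$\kappa^*(\Mgn)$ by the classes whose integral over every closed stratum is zero. The
quotient $\kappa_c^*(\Mgn)$ is the \emph{combinatorial kappa ring}. The purpose of
this paper is to simplify the proofs of their results on its rank, and above all of
Theorems~\ref{thm:one} and~\ref{thm:asymptotic} below. The codimension corresponding
to the degree $d$ is always written $e=3g-3+n-d$.

\begin{theorem}\label{thm:bound}
Let $d\geq 1$ and $e\geq 0$. The rank of $\kappa_c^d(\Mgn)$ is at least the number of
partitions $(a_1,\dots,a_k)\in\PP(d,e+1)$ with
\begin{equation}\label{eq:realizable}
\lceil a_1/3\rceil+\dots+\lceil a_k/3\rceil\ \geq\ g-(e+1-k).
\end{equation}
In particular it is at least $|\PP(d,3g-2+n-d)|$ if $d\leq 2g-2+n$ or $d\geq 3g-2$,
and hence in every degree if $n\geq g-1$.
\end{theorem}

In \cite[Theorem 1]{ES1} the bound $|\PP(d,3g-2+n-d)|$ is asserted for all $d$. That
statement is false for $(g,n,d)=(3,1,6)$; see Remark~\ref{rem:counter}.

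\begin{theorem}[{\cite[Theorem 2]{ES1}}]\label{thm:one}
If $g>1$, then $\kappa_c^{3g-4+n}(\Mgn)$ has rank
$$\left\lceil\frac{(n+1)(g+1)}{2}\right\rceil-1.$$
If $g=1$ and $n\geq 2$, it has rank $n-1$.
\end{theorem}

For $g=n=1$ the degree is zero and the rank is trivially one. Genus one is exceptional
because of a single relation. Let $[G_i]$, for $1\leq i\leq n-1$, and $[G_n]$ be the
push-forwards to $\Mbar_{1,n}$ of the fundamental classes of
$\Mbar_{1,n-i}\times\Mbar_{0,i+2}$ and of $\Mbar_{0,n+2}$ under the gluing maps.

\begin{theorem}[{\cite[Theorems 3 and 5.2]{ES1}}]\label{thm:relation}
If $n\geq 2$ and $\kappa\in\kappa^{n-1}(\Mbar_{1,n})$, then
$$\frac1{24}\int_{[G_n]}\kappa=\sum_{i=1}^{n-1}\binom{n-2}{i-1}\int_{[G_i]}\kappa.$$
\end{theorem}

The last result is \cite[Theorem 5]{ES1} with an error term added.

\begin{theorem}\label{thm:asymptotic}
For fixed $g$ and $e$, and $n\to\infty$, the rank of $\kappa_c^*(\Mgn)$ in
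codimension $e$ is
$$\frac{\binom{n+e}{e}\binom{g+e}{e}}{(e+1)!}+O(n^{e-1}).$$
\end{theorem}

The sequel \cite{ES2} uses localization to extend the leading term to
$\kappa^*(\Mgn)$ itself, and refers to \cite{ES1} for the quotient.

The proofs in \cite{ES1} work with blocks of the matrix that pairs kappa classes with
strata. They require a family of $(g+1)\times(g+1)$ determinants, studied through
$2$-adic valuations, an $11\times 11$ determinant computed from a table of integrals,
and rank estimates for several error matrices. They also use an auxiliary closed
formula in genus one \cite[Theorem 4]{ES1}. None of this is needed here. We regard a
stratum as a product of polynomials, one for each component of the curve, and we
differentiate any linear relation among these products. In codimension one, the
derivatives at a single point give an identity in one variable, which is settled by
counting roots. In codimension $e$ we differentiate $e+1$ times and separate the
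genera of the components by interpolation.

Several ingredients come from earlier work. The triangularity of the pairing with
strata is used in \cite{P,ES1}. The encoding of kappa integrals by the
Witten--Kontsevich potential with shifted times is that of Manin and Zograf \cite{MZ}.
Corollary~\ref{cor:jets} is a form of the well-known expression of this potential in
jet variables \cite{DW,IZ,EYY}. The point at which we differentiate corresponds to the
class $\mathbb J$ of Kazarian and Norbury \cite{KN}. The vanishing in
Proposition~\ref{prop:point} is the top-degree case of their conjecture on $\mathbb J$,
proved in \cite{ABDKS}. We prove directly what we need of all these. The results we
quote are the classical facts (A) and (B) in Section~\ref{sec:cycles} and the
Witten--Kontsevich theorem (C) in Section~\ref{sec:point}.

Section~\ref{sec:cycles} translates the problem into one about polynomials, and
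Section~\ref{sec:bound} deduces Theorem~\ref{thm:bound}. Section~\ref{sec:one} treats
codimension one. Section~\ref{sec:asymptotic}, which depends only on
Section~\ref{sec:cycles}, proves Theorem~\ref{thm:asymptotic}.

\section{Combinatorial cycles and their polynomials}\label{sec:cycles}

\begin{defn}
A \emph{type} is a pair of integers $(h,m)$ with $h\geq0$, $m\geq1$ and $2h+m>2$. Its
\emph{dimension} is $3h-3+m$. A \emph{stable graph} for $\Mgn$ is a connected graph
$G$ with $n$ legs and with a type $(h_v,m_v)$ at each vertex $v$, such that $m_v$ is
the valence of $v$, legs included, and
$$g=\sum_v h_v+|E(G)|-|V(G)|+1.$$
The \emph{combinatorial cycle} $[G]$ is the push-forward of the fundamental class
under the gluing map $\prod_v\Mbar_{h_v,m_v}\to\Mgn$. Its codimension is $|E(G)|$.
\end{defn}

Put $\langle\tau_{i_1}\cdots\tau_{i_k}\rangle_h
=\int_{\Mbar_{h,k}}\psi_1^{i_1}\cdots\psi_k^{i_k}$ and $\tau_{-1}=0$. For positive
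integers $a_1,\dots,a_k$, let $\psi(a_1,\dots,a_k)$ be the push-forward of
$\prod_i\psi_{n+i}^{a_i+1}$ from $\Mbar_{g,n+k}$ to $\Mgn$. We use the following
standard facts.

\begin{enumerate}
\item[(A)] The classes $\psi(a_1,\dots,a_k)$ with $\sum a_i=d$ span $\kappa^d(\Mgn)$.
The pull-back of such a class under a gluing map is the sum of the products
$\prod_v\psi(a_i:i\in I_v)$ over all decompositions
$\{1,\dots,k\}=\bigsqcup_v I_v$. See \cite{AC} and \cite[Lemma 2.10]{FSZ}.
\item[(B)] For $2h+k>2$ the string and dilaton equations hold:
\begin{align*}
\langle\tau_0\tau_{i_1}\cdots\tau_{i_k}\rangle_h
&=\textstyle\sum_j\langle\tau_{i_1}\cdots\tau_{i_j-1}\cdots\tau_{i_k}\rangle_h,\\
\langle\tau_1\tau_{i_1}\cdots\tau_{i_k}\rangle_h
&=(2h-2+k)\langle\tau_{i_1}\cdots\tau_{i_k}\rangle_h.
\end{align*}
Moreover $\langle\tau_0^m\tau_{3h-2+m}\rangle_h=1/(24^hh!)$ for every type $(h,m)$.
See \cite{W,K}.
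\end{enumerate}

Let $\Fcal_h=\langle\exp\sum_{i\geq0}t_i\tau_i\rangle_h$, and let
$\Lambda=\Q[t_2,t_3,\dots]$, graded by $\deg t_i=i-1$. For a type $(h,m)$, an integer
$k\geq0$ and a stable graph $G$, define
$$F_{h,m;k}=\partial_{t_k}\partial_{t_0}^{m-1}\Fcal_h\big|_{t_0=t_1=0},\qquad
F_{h,m}=F_{h,m;0},\qquad F_G=\prod_vF_{h_v,m_v},$$
and set $F_{h,m;-1}=0$. For dimension reasons $F_{h,m;k}$ is a homogeneous element of
$\Lambda$ of degree $3h-3+m-k$. We have $F_{0,3}=1$, and for a type of dimension
$a\geq1$,
\begin{equation}\label{eq:linear}
F_{h,m}=\frac{t_{a+1}}{24^hh!}+(\text{monomials in $t_2,\dots,t_a$ with at least two
factors}).
\end{equation}

\begin{lem}\label{lem:span}
The rank of $\kappa_c^d(\Mgn)$ is the dimension of the span of the polynomials $F_G$,
where $G$ runs over the stable graphs with $e$ edges.
\end{lem}

\begin{proof}
By (A) and the Leibniz rule, if $\sum a_i=d$ then
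$$\int_{[G]}\psi(a_1,\dots,a_k)=\partial_{t_{a_1+1}}\cdots\partial_{t_{a_k+1}}F_G.$$
Both numbers in the statement equal the rank of the matrix with these entries.
\end{proof}

Adding a marked point acts through two derivations of $\Lambda$:
$$E=\sum_{i\geq2}i\,t_i\,\partial_{t_i},\qquad
D=\sum_{i\geq2}t_{i+1}\partial_{t_i}+t_2E.$$

\begin{lem}\label{lem:string}
For every type $(h,m)$ and every $k\geq0$,
\begin{align}
\partial_{t_1}\partial_{t_k}\partial_{t_0}^{m-1}\Fcal_h\big|_{t_0=t_1=0}
&=(E+k+1-h)F_{h,m;k},\label{eq:dilaton}\\
F_{h,m+1;k}&=F_{h,m;k-1}+\big(D+(k+1-h)t_2\big)F_{h,m;k}.\label{eq:string}
\end{align}
\end{lem}

\begin{proof}
Consider a monomial of $F_{h,m;k}$ with $s$ factors. The dilaton equation multiplies
it by $2h-2+m+s$, while $E$ multiplies it by $3h-3+m-k+s$. This gives
\eqref{eq:dilaton}. By the string equation, $F_{h,m+1;k}$ is the sum of
$F_{h,m;k-1}$, of $\sum_{i\geq2}t_{i+1}\partial_{t_i}F_{h,m;k}$, and of $t_2$ times
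the left side of \eqref{eq:dilaton}.
\end{proof}

Put $y_a=D^{a-1}t_2$ for $a\geq1$. Since $y_a-t_{a+1}\in\Q[t_2,\dots,t_a]$, the $y_a$
are free generators of $\Lambda$, with $\deg y_a=a$ and $Dy_a=y_{a+1}$. The case $k=0$
of \eqref{eq:string} reads
\begin{equation}\label{eq:step}
F_{h,m+1}=\big(D+(1-h)y_1\big)F_{h,m}.
\end{equation}
Let $\phi(z)=\sum_{a\geq1}y_az^a/a!$. For $P\in\Lambda$, let
$P[\phi]\in\Lambda[[z]]$ be the result of replacing each $y_a$ by $\phi^{(a)}(z)$.

\begin{cor}\label{cor:jets}
For every type $(h,m)$,
$$\sum_{j\geq0}F_{h,m+j}\frac{z^j}{j!}=\exp\big((1-h)\phi\big)\,F_{h,m}[\phi].$$
\end{cor}

\begin{proof}
The series $\exp((1-h)\phi)P[\phi]$ has constant term $P$, and differentiating it in
$z$ replaces $P$ by $(D+(1-h)y_1)P$. Now use \eqref{eq:step} and Taylor's formula.
\end{proof}

\section{The lower bound in arbitrary degree}\label{sec:bound}

\begin{lem}\label{lem:graphs}
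A partition $(a_1,\dots,a_k)$ of $d$ lists the non-zero vertex dimensions of some
stable graph with $e$ edges if and only if $k\leq e+1$ and \eqref{eq:realizable}
holds.
\end{lem}

\begin{proof}
Suppose that the graph exists and has $\nu$ vertices. A vertex of dimension $a$ has
genus at most $\lceil a/3\rceil$, and
$0\leq g-\sum h_v=e+1-\nu\leq e+1-k$. Both conditions follow.

Conversely, the conditions allow us to choose $0\leq h_i\leq\lceil a_i/3\rceil$ so
that $b=g-\sum h_i$ lies between $0$ and $e+1-k$. Take $\nu=e+1-b$ vertices, of which
$k$ have the types $(h_i,a_i+3-3h_i)$ and the rest have type $(0,3)$. The prescribed
valences are positive and add up to $n+2e=2(\nu-1)+2b+n$. Any $\nu$ positive integers
with sum $2(\nu-1)$ are the valences of a tree, so the vertices can be joined into a
tree without exceeding the prescribed valences. Join $b$ further pairs of half-edges,
and keep the remaining $n$ as legs.
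\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Choose one graph $G$ for each partition allowed by Lemma~\ref{lem:graphs}. By
\eqref{eq:linear}, $F_G$ is a non-zero multiple of $t_{a_1+1}\cdots t_{a_k+1}$ plus
monomials with more factors. These polynomials are therefore linearly independent.
The left side of \eqref{eq:realizable} is at least $k$, which suffices when
$e+1\geq g$, that is, when $d\leq2g-2+n$. It is also at least $\lceil d/3\rceil$,
which suffices when $d\geq3g-2$.
\end{proof}

\begin{remark}\label{rem:counter}
The space $\Mbar_{3,1}$ has three boundary divisors, the images of $\Mbar_{2,3}$,
$\Mbar_{2,2}\times\Mbar_{1,1}$ and $\Mbar_{2,1}\times\Mbar_{1,2}$. Thus
$\kappa_c^6(\Mbar_{3,1})$ has rank at most $3$, whereas $|\PP(6,2)|=4$. The partition
$(3,3)$ comes from no graph, contrary to \cite[Proposition 3.1]{ES1}. We do not decide
for exactly which triples with $2g-2+n<d<3g-2$ the uncorrected bound holds.
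\end{remark}

\section{The rank in codimension one}\label{sec:one}

Let $g\geq1$. The polynomials of the graphs with one edge are
\begin{equation}\label{eq:divisors}
F_{g-1,n+2}\qquad\text{and}\qquad F_{h,m}F_{g-h,n+2-m}.
\end{equation}
The products are indexed by the orbits of the involution $(h,m)\mapsto(g-h,n+2-m)$ of
$\{0,\dots,g\}\times\{1,\dots,n+1\}$, apart from the two orbits of the unstable pairs
$(0,1)$ and $(0,2)$. The involution has at most one fixed point. Hence the list
\eqref{eq:divisors} has $\lceil(n+1)(g+1)/2\rceil-1$ members.

\subsection{The case of genus one}

\begin{proof}[Proof of Theorem~\ref{thm:relation}, and of Theorem~\ref{thm:one} for
$g=1$]
By \eqref{eq:step} and Corollary~\ref{cor:jets},
$$F_{1,m}=\frac{y_m}{24},\qquad f:=\sum_{j\geq0}F_{0,j+3}\frac{z^j}{j!}=\exp\phi.$$
Differentiating $f'=\phi'f$ a further $n-2$ times at $z=0$ gives
$$\frac1{24}F_{0,n+2}=\sum_{i=1}^{n-1}\binom{n-2}{i-1}F_{1,n-i}F_{0,i+2},$$
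which is Theorem~\ref{thm:relation}. As polynomials in $y_1$, the products on the
right have the distinct degrees $0,1,\dots,n-3$ and $n-1$. They are therefore
independent, and the rank is $n-1$.
\end{proof}

\subsection{The derivatives at a special point}\label{sec:point}

In this subsection a prime denotes $\partial/\partial x$. The Gelfand--Dickey
polynomials $R_k[u]\in\Q[\hbar,u,u',u'',\dots]$ are determined by
\begin{equation}\label{eq:lenard}
R_0=1,\qquad(2k+1)R_{k+1}'=u'R_k+2uR_k'+\tfrac{\hbar}{4}R_k''',\qquad R_{k+1}[0]=0.
\end{equation}
We use the Witten--Kontsevich theorem \cite{W,K} in its once-integrated form.
\begin{enumerate}
\item[(C)] If $x=t_0$, $\Fcal=\sum_h\hbar^h\Fcal_h$ and $U=\Fcal''$, then
$\partial_{t_k}\Fcal'=R_{k+1}[U]$ for all $k\geq0$.
\end{enumerate}

Induction in \eqref{eq:lenard} shows that $R_k\equiv u^k/k!$ modulo $\hbar$, and that
$R_k$ is homogeneous of weight $2k$ if $u^{(a)}$ has weight $a+2$ and $\hbar$ has
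weight zero. Applying $\partial/\partial u$ to \eqref{eq:lenard} gives, again by
induction, $\partial R_{k+1}/\partial u=R_k$; homogeneity excludes a constant of
integration. Thus $R_k[u+1]=\sum_{i=0}^kR_i[u]/(k-i)!$, and (C) yields
\begin{equation}\label{eq:shifted}
\Delta_k\Fcal'=R_k[U+1]-\frac1{k!},\qquad\text{where}\quad
\Delta_k=\sum_{i=0}^{k-1}\frac{\partial_{t_i}}{(k-1-i)!}.
\end{equation}

We shall need $R_k[u]$ only for $u=\ee^x$. Let $\sigma=2\sinh(\theta/2)$, and define
polynomials $N_h(w)$ by
$$\sum_{h\geq0}N_h(w)\theta^{2h}=(\sigma/\theta)^{2w}
=\exp\big(w(\theta^2/12+\cdots)\big).$$
Since $\sigma^2=2\cosh\theta-2$ and
$\sigma^{-2}=-\frac{d}{d\theta}(\ee^\theta-1)^{-1}$, we have $N_h(1)=2/(2h+2)!$ and
$N_h(-1)=(1-2h)B_{2h}/(2h)!$, where $B_{2h}\neq0$ is the Bernoulli number. So, for
$h\geq1$,
\begin{equation}\label{eq:N}
\deg N_h=h,\qquad N_h(0)=0,\qquad N_h(\pm1)\neq0.
\end{equation}

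\begin{lem}\label{lem:exp}
We have $R_k[\ee^x]=\sum_hr_{k,h}\,\hbar^h\ee^{(k-h)x}$, where $r_{k,h}=0$ for $h>k$
and
$$r_{k,h}=\frac{k!\,N_h(k-h)}{2^h\,(k-h)!^2}\qquad\text{for }0\leq h\leq k.$$
In particular $r_{h,h}=0$ and $r_{h+1,h}\neq0$ for $h\geq1$.
\end{lem}

\begin{proof}
Let $s_{k,j}$ be the coefficient of $\theta^{2k}$ in $\sigma^{2j}$. It is
$N_{k-j}(j)$ for $j\leq k$ and zero otherwise. For $j\geq1$, the second derivative of
$\sigma^{2j}$ is $2j(2j-1)\sigma^{2j-2}+j^2\sigma^{2j}$. This gives the classical
recursion behind the central factorial numbers,
$$(2k+2)(2k+1)s_{k+1,j}=2j(2j-1)s_{k,j-1}+j^2s_{k,j}.$$
Therefore $c_{k,j}=(\hbar/2)^{k-j}k!\,s_{k,j}/j!^2$ satisfies
$$(2k+1)j\,c_{k+1,j}=(2j-1)c_{k,j-1}+\tfrac\hbar4j^3c_{k,j},\qquad
c_{k,0}=\delta_{k,0},\quad c_{0,j}=\delta_{0,j}.$$
By \eqref{eq:lenard}, the same equations determine the coefficient of $\ee^{jx}$ in
$R_k[\ee^x]$.
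\end{proof}

Let $p$ be the point with coordinates $t_i=(-1)^i(i-1)!$ for $i\geq2$. It is the zero
of the vector field $D$ with $t_2=1$. For $k\geq2$ define a tangent vector $\xi_k$ at
$p$ by
$$\xi_kP=\frac{(EP)(p)}{(k-2)!}
+\sum_{i=2}^{k-1}\frac{(\partial_{t_i}P)(p)}{(k-1-i)!},\qquad P\in\Lambda.$$

\begin{prop}\label{prop:point}
We have $F_{0,m}(p)=1$ and $F_{1,1}(p)=1/24$. For every other type $(h,m)$ and every
$k\geq2$,
$$F_{h,m}(p)=0,\qquad\xi_kF_{h,m}=(k-h)^{m-1}r_{k,h}.$$
\end{prop}

\begin{proof}
By \eqref{eq:step}, $F_{h,m+1}(p)=(1-h)F_{h,m}(p)$. This gives the stated values for
$h\leq1$. Now set $t_1=0$ and $(t_2,t_3,\dots)=p$ in \eqref{eq:shifted}, which is
legitimate because at $t_1=0$ the coefficient of each $\hbar^hx^j$ lies in $\Lambda$.
Then
$$U+1=\ee^x+\sum_{h\geq2}\gamma_h\hbar^h\ee^{(1-h)x},\qquad
\gamma_h=(1-h)F_{h,1}(p).$$
Suppose that some $\gamma_h$ is non-zero, and take the least such $h$. Compare the
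coefficients of $\hbar^h$ in \eqref{eq:shifted} for $k=h$ and $x=0$. Since
$R_h\equiv u^h/h!$ modulo $\hbar$, the right side gives
$r_{h,h}+\gamma_h/(h-1)!\neq0$. By \eqref{eq:string}, the left side gives the
telescoping sum
$$\sum_{i=0}^{h-1}\frac{F_{h,2;i}(p)}{(h-1-i)!}
=\sum_{i=0}^{h-1}\frac{F_{h,1;i-1}(p)-(h-1-i)F_{h,1;i}(p)}{(h-1-i)!}=0.$$
Hence all $\gamma_h$ vanish. This proves the remaining values, and shows that
$U+1=\ee^x$.

Let $h\geq1$ and $(h,m)\neq(1,1)$. By \eqref{eq:shifted} and Lemma~\ref{lem:exp}, the
value of $\Delta_k\partial_x^m\Fcal_h$ at $x=0$ is $(k-h)^{m-1}r_{k,h}$. In this
expression $\partial_{t_0}$ yields $F_{h,m+1}(p)=0$, and $\partial_{t_1}$ yields
$(EF_{h,m})(p)$, by \eqref{eq:dilaton} and $F_{h,m}(p)=0$. The value is therefore
$\xi_kF_{h,m}$.
\end{proof}

\begin{cor}\label{cor:vertices}
The polynomials $F_{h,m}$, for all types other than $(1,1)$, are linearly independent.
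\end{cor}

\begin{proof}
It is enough to rule out a non-trivial relation in a single degree. Each genus occurs
in it at most once; let $h$ be the lowest. If $h=0$, evaluate at $p$. If $h\geq1$,
apply $\xi_{h+1}$. In either case the term of genus $h$ gives a non-zero number and
all other terms give zero.
\end{proof}

\subsection{The case of higher genus}

By Lemma~\ref{lem:span} and the count of the list \eqref{eq:divisors}, the next
statement completes the proof of Theorem~\ref{thm:one}.

\begin{thm}
For $g>1$ and $n\geq1$, the polynomials \eqref{eq:divisors} are linearly independent.
\end{thm}

\begin{proof}
Write a relation as
$$\alpha F_{g-1,n+2}+24\beta F_{1,1}F_{g-1,n+1}
+\sum_{m=1}^{n-1}c_mF_{0,n+2-m}F_{g,m}+T=0,$$
where $T$ collects the remaining products. Both factors of each product in $T$ vanish
at $p$, so $\xi_kT=0$. Apply $\xi_k$ with $k=g-1+w$, for an integer $w\geq2$, and
multiply by $2^gw!^2/k!$. Proposition~\ref{prop:point} gives
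$$2(\alpha w+\beta)\,w^nN_{g-1}(w)=-w^2N_g(w-1)\sum_{m=1}^{n-1}c_m(w-1)^{m-1}.$$
This holds for infinitely many $w$, so it is an identity of polynomials. Count the
non-zero complex roots with multiplicity, using \eqref{eq:N}. The factor $N_g(w-1)$ has
$g$ of them. The polynomial $N_{g-1}(w)$ has at most $g-2$, so the left side has at
most $g-1$ unless it is zero. Therefore $\alpha=\beta=0$.

Suppose that some product still has a non-zero coefficient, and let $b>0$ be the
largest dimension of a type occurring in such a product. By \eqref{eq:linear}, the
operator $\partial_{t_{b+1}}$ sends the factors of dimension $b$ to non-zero constants
and kills those of smaller dimension. It thus turns our relation into a linear
relation among the $F_{h,m}$. The new relation is non-trivial, because each type occurs
in at most one of the products \eqref{eq:divisors}. It does not involve $F_{1,1}$,
because $\beta=0$. This contradicts Corollary~\ref{cor:vertices}.
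\end{proof}

\section{The growth of the rank in fixed codimension}\label{sec:asymptotic}

We show that there is no relation among trees all of whose vertices have large
valence. Corollary~\ref{cor:jets} gives
$$W_h(z):=\sum_{j\geq0}F_{h,j+4}\frac{z^j}{j!}=\exp\big((1-h)\phi\big)F_{h,4}[\phi],$$
and $F_{h,4}$ has degree $3h+1$. For $k\geq1$, the derivation
$\partial_k=k!\,\partial/\partial y_k$ sends $\phi$ to $z^k$. By the chain rule
$\partial_kW_h=L_h(z^k)$, where
$$L_h=\exp\big((1-h)\phi\big)\Big((1-h)F_{h,4}[\phi]
+\sum_{a=1}^{3h+1}\frac{\partial F_{h,4}}{\partial y_a}[\phi]\,\partial_z^a\Big).$$
The formal adjoint of an operator $\sum f_a\partial_z^a$ is
$\sum(-\partial_z)^a\circ f_a$. By the Leibniz rule, the adjoint of $L_h$ has the form
\begin{equation}\label{eq:adjoint}
L_h^*=\exp\big((1-h)\phi\big)\Big(q_h\,\partial_z^{3h+1}
+\sum_{a=0}^{3h}Q_{h,a}[\phi]\,\partial_z^a\Big).
\end{equation}
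Here $Q_{h,a}\in\Lambda$ is homogeneous of positive degree $3h+1-a$, and
$q_h=\pm1/(24^hh!)$ by \eqref{eq:linear}.

\begin{prop}\label{prop:trees}
Let $g\geq0$ and $\ell\geq1$, and put $M=\ell(3g+2)$ and $N=gM+1$. The products
$F_{h_1,m_1}\cdots F_{h_\ell,m_\ell}$, one for each multi-set of $\ell$ types with
$\sum h_i=g$ and all $m_i\geq N+4$, are linearly independent.
\end{prop}

\begin{proof}
Write $[z^j]$ for the coefficient of $z^j$. A relation can be put in the form
$$\sum_{\hh,\jj}c_{\hh,\jj}\prod_{i=1}^\ell[z^{j_i}]W_{h_i}=0,
\qquad\sum_ih_i=g,\quad j_i\geq N,$$
where the sum is finite and $c_{\hh,\jj}\in\Q$ is invariant under permutations of the
pairs $(h_i,j_i)$. We must show that the Laurent polynomials
$$C_\hh(z_1,\dots,z_\ell)=\sum_\jj c_{\hh,\jj}\,z_1^{-j_1-1}\cdots z_\ell^{-j_\ell-1}$$
are zero.

\emph{Step 1: differentiation.} Let $\bar\Lambda$ be the quotient of $\Lambda$ by the
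ideal spanned by the monomials of degree at least $N$. Apply
$\partial_{k_1}\cdots\partial_{k_\ell}$ to the relation, with arbitrary $k_i\geq1$,
and then pass to $\bar\Lambda$. An undifferentiated factor has degree greater than $N$
and becomes zero. So only the terms with one derivative on each factor remain, and by
symmetry
$$\ell!\sum_{\hh,\jj}c_{\hh,\jj}\prod_{i=1}^\ell[z^{j_i}]L_{h_i}(z^{k_i})=0
\quad\text{in }\bar\Lambda.$$
Let $\Res$ take the coefficient of $(z_1\cdots z_\ell)^{-1}$, and let $L_{h_i}^*$ act
in the variable $z_i$. Integration by parts turns the last equation into
$$\Res\big(z_1^{k_1}\cdots z_\ell^{k_\ell}\,\Phi\big)=0,\qquad\text{where}\quad
\Phi=\sum_\hh L_{h_1}^*\cdots L_{h_\ell}^*C_\hh.$$
In a series $\exp((1-h)\phi)P[\phi]$ with $P$ homogeneous, the coefficient of $z^j$
has degree $j+\deg P$. Over $\bar\Lambda$, the coefficients of the operators $L_h^*$
are thus polynomials in $z$ of degree less than $N$. All exponents in $C_\hh$ are at
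most $-N-1$, so all exponents in $\Phi$ are at most $-2$. The residues above then
account for every coefficient of $\Phi$. Hence $\Phi=0$ over $\bar\Lambda$.

\emph{Step 2: interpolation.} Fix distinct non-zero rational numbers
$\zeta_1,\dots,\zeta_\ell$, and let $s_1,\dots,s_\ell$ be variables. Hermite
interpolation provides a polynomial $\varphi(z)$ of degree at most $M$, whose
coefficients are linear forms in the $s_i$, satisfying the $M+1$ conditions
$$\varphi(0)=0,\qquad\varphi(\zeta_i)=s_i,\qquad
\varphi^{(a)}(\zeta_i)=0\quad(1\leq a\leq3g+1).$$
Map $\Lambda$ to $S=\Q[s_1,\dots,s_\ell]/(s_1,\dots,s_\ell)^{g+1}$ by
$y_a\mapsto\varphi^{(a)}(0)$, so that $\phi\mapsto\varphi$. A monomial in the $y_a$ of
degree at least $N$ either contains some $y_a$ with $a>M$ or has more than $g$
factors. The map therefore factors through $\bar\Lambda$.

Apply it to $\Phi=0$ and put $z_i=\zeta_i$. All the terms $Q_{h,a}[\phi]$ in
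\eqref{eq:adjoint} vanish. After dividing by $\exp(\sum s_i)$ and writing
$u_i=\exp(-s_i)$, we obtain
$$\sum_\hh u_1^{h_1}\cdots u_\ell^{h_\ell}\;q_{h_1}\cdots q_{h_\ell}\,
\big(\partial_{z_1}^{3h_1+1}\cdots\partial_{z_\ell}^{3h_\ell+1}C_\hh\big)(\zeta)=0
\quad\text{in }S.$$
Now $S=\Q[u_1,\dots,u_\ell]/(u_1-1,\dots,u_\ell-1)^{g+1}$, so the monomials in the
$u_i$ of degree at most $g$ form a basis of $S$. Thus each of the displayed
derivatives of $C_\hh$ vanishes at $\zeta$. The admissible points $\zeta$ are Zariski
dense, so each vanishes identically. As $C_\hh$ has only negative exponents, $C_\hh=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
For $e=0$ the rank is one, so let $e\geq1$. The polynomial $F_G$ depends only on the
multi-set of types of $G$. If $G$ has $e$ edges, then it has at most $e+1$ vertices,
all $h_v\leq g$, and $\sum m_v=n+2e$. The graphs with at most $e$ vertices thus give
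$O(n^{e-1})$ multi-sets.

The other graphs are trees, for which $\sum h_v=g$. The number of sequences of $e+1$
pairs $(h_i,m_i)$ with $h_i\geq0$, $m_i\geq1$, $\sum h_i=g$ and $\sum m_i=n+2e$ is
$$\binom{g+e}{e}\binom{n+2e-1}{e}=\binom{g+e}{e}\binom{n+e}{e}+O(n^{e-1}).$$
Take $N$ from Proposition~\ref{prop:trees} with $\ell=e+1$. In all but $O(n^{e-1})$ of
these sequences the $m_i$ are distinct and at least $N+4$. Every such sequence is
realized by a chain of $e+1$ vertices, and its multi-set arises from exactly $(e+1)!$
sequences. The polynomials of these multi-sets are independent by
Proposition~\ref{prop:trees}, and only $O(n^{e-1})$ other polynomials $F_G$ remain.
Lemma~\ref{lem:span} now gives the stated rank.
\end{proof}

\end{document}
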